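\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Exponential accuracy in partially perforated domains]
{Inner- and corner-layer asymptotics in partially perforated domains: exponential accuracy with and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Poisson equation in a plane domain, part of which is $\e$-periodically perforated by Neumann holes. The interface may be flat or oscillating. For a flat interface and a cell with two mirror symmetries, Mel'nyk justified a complete expansion in $H^1$ with remainder $C_m\e^m$ and unspecified $C_m$. Using only one symmetry, we bound the remainder by $(C\e)^m\|f\|_{H^m}$ with $C$ independent of $m$, and show that this is sharp. With no symmetry we construct a complete power-logarithmic expansion with corner layers and prove Gevrey bounds of order $3/2$ for it. For sources of Gevrey class $s$, a suitable truncation has error $\exp(-c\e^{-1/s})$ in the first case and $\exp(-c\e^{-1/\max(s,3/2)})$ in the second. The exponent is optimal for $s>1$ and $s\ge3/2$, respectively.
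\end{abstract}

\keywords{Partially perforated domains, inner-layer asymptotics, corner layers, oscillating interface, exponential accuracy}
\subjclass[2020]{35B27, 35B40, 35B25, 35J25}
\maketitle
\tableofcontents

\section{Introduction}

When a periodic medium touches a homogeneous one, homogenization gives the leading coupling conditions, and an asymptotic expansion corrects them order by order. Such series are not expected to converge. The accuracy they can deliver for a given period $\e$ therefore depends on how the constants in the error estimates grow with the order. This paper estimates that growth in a bounded domain where the interface meets the outer boundary.

\paragraph*{{\bf Flat and oscillating interfaces}}
Higher-order asymptotics for periodic half-spaces in contact go back to \cite{Pan}. Estimates of order $\e^{1/2}$ in a bounded partially perforated domain were proved in \cite{JOS}. Recent first-order operator estimates for general interfaces can be found in \cite{Sen}.

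The closest work is \cite{Mel}. Its Theorem 4.1 gives a series whose partial sums satisfy
\begin{equation}\label{old}
\|u_\e-\A^{(m)}_\e\|_{H^1(\Omega_\e)}\le C_m\e^m .
\end{equation}
There the interface is flat, the cell is symmetric about both of its midlines, and the dependence of $C_m$ on $m$ and on the source $f$ is not determined. For an oscillating interface, \cite[Theorem 5.2]{Mel} gives the accuracy $\e^{1/2}$.

\paragraph*{{\bf Corners}}
Without symmetry, layers arise along all sides and at the corners. Nazarov \cite{Naz} found a complete power-logarithmic expansion for a single periodic medium in a rectangle. Thin layers ending at corners are treated in \cite{DSS,Bau}, and corner correctors for random media in \cite{JRS}. Our matching scheme follows this tradition and rests on Kondrat'ev's method \cite{Kon}; see also \cite{MNP}. Small divisors in corner expansions, and the remedy of grouping nearby exponents, appear in \cite{CDDM} for the Laplacian.

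\paragraph*{{\bf Dependence on the order}}
Kamotski, Matthies and Smyshlyaev \cite{KMS} proved that the optimally truncated two-scale series is exponentially accurate for Gevrey data on a torus or in the whole space. They showed sharpness in a one-dimensional example. Interior estimates with optimal dependence on the order are proved in \cite{AKS}. Neither paper involves a boundary or an interface.

\smallskip
We improve \eqref{old} in two steps. In both, the interface may oscillate with amplitude $\mathcal O(\e)$ and need not be smooth.

First, we keep only the symmetry $\xi_2\mapsto-\xi_2$. Theorem~\ref{ThA} states that
$$
\|u_\e-\A^{(m)}_\e\|_{H^1(\Omega_\e)}\le (C\e)^m\big(m!\,\|f\|_{L^2}+\|f^+\|_{H^m}\big),
$$
where $f^+$ is the source in the perforated part and $C$ does not depend on $m$. In the setting of \eqref{old}, the series is that of \cite{Mel}. For every nonempty perforation, neither the Sobolev index nor the geometric factor can be improved (Proposition~\ref{sharp}).

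Second, we drop all symmetry. Theorem~\ref{ThB}, our main result, provides approximations of every order with
$$
\|u_\e-\mathcal U^{(m)}_\e\|_{H^1(\Omega_\e)}\le (Cm^{3/2}\e)^m\|f\|_{L^2}+(C\e)^{2m+1}\|f^+\|_{H^{2m+2}} .
$$
The main difficulty is to expand the corner layers at infinity with control of all orders. This is done by an energy iteration over thin rings (Lemma~\ref{step}). Whether $3/2$ can be lowered remains open.

Section~\ref{S2} states the problem, and Sect.~\ref{S3} builds the two-scale and inner-layer terms. The symmetric case is justified in Sect.~\ref{S4} and the general case in Sect.~\ref{S5}. Some remarks close the paper.

\section{The problem statement}\label{S2}

Let $G_0\ne\emptyset$ be a finite union of Lipschitz domains whose closures are disjoint and lie in $(0,1)^2$. We assume that $Y=(0,1)^2\setminus\overline{G_0}$ is connected. Put $\Omega^+=(0,d)^2$ and $\ZZ=\{0\}\times(0,d)$. Let $\Omega^-\subset\{x_1<0\}$ be a bounded domain with $\Omega^-\cap\{x_1>-\varrho_0\}=(-\varrho_0,0)\times(0,d)$. Set
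$$
\Omega=\Omega^-\cup\ZZ\cup\Omega^+,\qquad \Gamma^-=\partial\Omega^-\setminus\ZZ,\qquad \Omega'=\Omega\cap\{x_1>-\varrho_0/2\}.
$$

For $\xi_1>0$, let $a(\xi)$ be the periodic extension of the indicator of $Y$. For $\xi_1<0$, let $a$ be measurable, $1$-periodic in $\xi_2$, bounded between two positive constants, and equal to a constant $D^-$ when $\xi_1<-\ell_0$. The flat interface of \cite{Mel} corresponds to $a=1$ for $\xi_1<0$. The oscillating one corresponds to $a=D^-$ for $\xi_1<\ell(\xi_2)$ and $a=1$ for $\ell(\xi_2)<\xi_1<0$.

Let $d/\e\in\mathbb N$ and $a_\e=a(\cdot/\e)$. Let $\Omega_\e$ be $\Omega$ without the holes $\e(\overline{G_0}+k)\subset\Omega^+$, $k\in\mathbb Z^2$. We consider
\begin{equation}\label{P}
\operatorname{div}(a_\e\nabla u_\e)=f\ \text{ in }\Omega_\e,\qquad \partial_\nu u_\e=0\ \text{ on the holes},\qquad u_\e=0\ \text{ on }\partial\Omega .
\end{equation}
Here $f=f^-+f^+$ with $f^-\in L^2(\Omega^-)$ and $f^+\in C_0^\infty(\Omega^+)$. The support of $f$ lies in a fixed compact set $\Pi\subset\Omega^-\cup\Omega^+$. After decreasing $\varrho_0$, the set $\Pi$ does not meet $\{-\varrho_0\le x_1\le0\}$.

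Functions are extended into the holes cell by cell, with control of their gradients \cite{CSJP}. Hence, for $U\in H^1_0(\Omega)$,
\begin{equation}\label{energy}
\begin{gathered}
\|u_\e-U\|_{H^1(\Omega_\e)}\le C\sup_{\phi\in H^1_0(\Omega)}\frac{|\RR(U,\phi)|}{\|\nabla\phi\|},\\
\RR(U,\phi):=\int a_\e\nabla U\cdot\nabla\phi+\int_{\Omega_\e}f\phi .
\end{gathered}
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_D$ for $L^2$-norms, and
$$
\|f\|_*=\|f^-\|+\|f^+\|_{H^{-1}(\mathbb R^2)},\qquad \tn f_m=m!\,\|f\|+\|f^+\|_{H^m(\mathbb R^2)} .
$$
Plancherel's theorem and Taylor's formula give, respectively,
\begin{equation}\label{interp}
m^{m-i}\tn f_i\le C^m\tn f_m\quad(i\le m),\qquad m!\,\|g\|\le C^m\|g\|_{H^m}\quad(\operatorname{supp}g\subset\Pi).
\end{equation}

\begin{remark}
Constants $c,C>0$ depend only on $\Omega$, $a$ and $\Pi$, unless stated otherwise. They never depend on $\e$ or on an order of expansion or differentiation. Derivatives are taken separately on the two sides of $\ZZ$. A \emph{cut-off of order $n$} is a smooth cut-off function $\kappa$ with $|\partial^\alpha\kappa|\le (C(n+1))^{|\alpha|}$ for $|\alpha|\le n+2$; see \cite[Theorem 1.4.2]{Hor}.
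\end{remark}

\section{Construction of formal asymptotics}\label{S3}

\subsection{Analysis in the perforated part}
We collect the usual correctors \cite{BP} in a generating function, as in the Bloch wave method. For $\zeta\in\mathbb C^2$ we seek $N^+\in H^1_{per}(Y)$ with mean value $1$ and $L^+\in\mathbb C$ such that
$$
\int_Y(\nabla+\zeta)N^+\cdot(\nabla-\zeta)\phi+L^+\int_Y\phi=0\qquad\text{for all }\phi\in H^1_{per}(Y).
$$
This means that $\Delta(e^{\zeta\cdot\xi}N^+)=L^+e^{\zeta\cdot\xi}$, with the Neumann condition on the holes. The operator of this problem is polynomial in $\zeta$ and invertible at $\zeta=0$. Therefore $N^+=\sum_\alpha N^+_\alpha\zeta^\alpha$ and $L^+$ are holomorphic near $0$, with $N_0^+=1$ and Taylor coefficients bounded by $C^{|\alpha|}$.

The choice $\phi=N^+(\cdot,-\zeta)$ shows that $L^+$ is even. Its quadratic part is $h\zeta\cdot\zeta$, where $h$ is the usual positive definite homogenized matrix. We put $N^-=1$ and $L^-=D^-\zeta\cdot\zeta$, and set $\hat a=|Y|h$ in $\Omega^+$, $\hat a=D^-I$ in $\Omega^-$. Let $L_k$ be the differential operator whose symbol in $\Omega^\pm$ is the part of $L^\pm$ of degree $k+2$. Then
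\begin{equation}\label{L1}
L_1=0,\qquad L_k=0\ \text{ in }\Omega^-\text{ for }k\ge1 .
\end{equation}

We use the complex coordinate
$$
z=z_0(x_1+ix_2)\ \ (x_1<0),\qquad z=z_0\Big(\frac{\sqrt{\det h}-ih_{12}}{h_{11}}\,x_1+ix_2\Big)\ \ (x_1>0),
$$
where $z_0>0$ is a large constant. In this coordinate $L_0$ is a multiple of the Laplacian on each side. The homogenized energy becomes $\int\sigma|\nabla_z v|^2$, with $\sigma=\sigma^\pm=\sqrt{\det\hat a}$. We measure derivatives by
$$
|\nabla^jv|:=\sum_{i=0}^j\binom ji|\partial_z^i\partial_{\bar z}^{\,j-i}v| ,
$$
which agrees with the usual norms up to factors $C^j$.

Fix a smooth open set $D_0$ with $\Pi\cap\Omega^+\subset D_0\Subset\Omega^+$.

\begin{lemma}\label{part}
There are functions $\Phi_{0,k}$, linear in $f^+$, such that $\sum_{l\le k}L_l\Phi_{0,k-l}=\delta_{k0}f^+$ in $\Omega^+$ and, with $i=j+k$,
$$
\|\nabla^j\Phi_{0,k}\|_{\Omega^+}\le C^{i+1}\|f^+\|_{H^{(i-2)_+}},\qquad \sup_{\Omega^+\setminus D_0}|\nabla^j\Phi_{0,k}|\le C^{i+1}i!\,\|f\|_* .
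$$
\end{lemma}
\begin{proof}
Use the formulas for $z$ and $L_l$ from $\Omega^+$ in the whole plane. For suitable $c_0,c_1$ the kernels $\mathcal E_k=c_0c_1^k\,k!^{-2}|z|^{2k}(\ln|z|-\sum_{l=1}^k1/l)$ satisfy $L_0\mathcal E_0=\delta$ and $L_0\mathcal E_k=\mathcal E_{k-1}$. Put
$$
P_0=1,\qquad P_k=-\sum_{l=1}^kL_lL_0^{l-1}P_{k-l},\qquad \Phi_{0,k}=P_k\mathcal E_k*f^+ .
$$
The equations follow. The operator $P_k$ is homogeneous of order $3k$, with coefficients bounded by $C^k$. If $j+k\ge2$, then $f^+\mapsto\nabla^j\Phi_{0,k}$ is a Fourier multiplier bounded by $C^{i+1}|\zeta|^{i-2}$. Otherwise its kernel is locally integrable. This gives the first bound. Away from the origin, Cauchy's estimates bound the kernel and its gradient by $C^{i+1}(3k+j+1)!/k!^2$, which gives the second.
\end{proof}

\subsection{Inner-layer asymptotics}
Let $\Upsilon$ be the band-cell $\{a>0\}$, with $\xi_2$ taken modulo $1$. Brackets denote jumps across $\xi_1=0$, and $\mathbf 1_\pm$ is the indicator of $\{\pm\xi_1>0\}$.

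\begin{lemma}\label{layer}
There is $\delta_0>0$ with the following property. For small $\zeta$ and each sign there are unique $Q^\pm,J^\pm\in\mathbb C$ and $B^\pm\in e^{-\delta_0|\xi_1|}H^1(\Upsilon\setminus\{\xi_1=0\})$ such that $W=\mathbf 1_\pm e^{\zeta\cdot\xi}N^\pm+e^{\zeta_2\xi_2}B^\pm$ is a weak solution of
$$
\operatorname{div}(a\nabla W)=\mathbf 1_\pm L^\pm e^{\zeta\cdot\xi},\qquad [W]=Q^\pm e^{\zeta_2\xi_2},\qquad [a\partial_{\xi_1}W]=J^\pm e^{\zeta_2\xi_2},
$$
with the Neumann condition on the holes. The triple is holomorphic in $\zeta$, and
$$
B^\pm|_{\zeta=0}=0,\qquad Q^\pm(0)=\pm1,\qquad J^\pm=\pm(\hat a^\pm\zeta)_1+\mathcal O(|\zeta|^2).
$$
\end{lemma}
\begin{proof}
Divide by $e^{\zeta_2\xi_2}$. The problem for $(B,Q,J)$ then has an operator that is polynomial in $\zeta_2$. Its right-hand side is holomorphic and supported in $-\ell_0\le\xi_1\le0$. So it suffices to invert the operator at $\zeta=0$ on data with the weight $e^{\delta_0|\xi_1|}$. This is the classical argument of \cite[Chapter I, \S8]{OSY}, which we recall.

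Lift the prescribed jump, and choose $J$ so that the right-hand side annihilates constants. Let $F_i$ be its dual norm on the $i$th cell. The Lax--Milgram lemma gives a solution $B$ of finite energy. Let $E_t$ be its energy in $\{\xi_1>t\}$. Test the equation with $\eta(B-c_t)$, where $\eta$ rises from $0$ to $1$ on the cell $t<\xi_1<t+1$ and $c_t$ is the mean of $B$ there. This gives
$$
E_{t+1}\le(1-c)E_t+C\Big(\sum_{i\ge t}(1+i-t)F_i\Big)^2 ,
$$
and likewise on the left. For small $\delta_0$, it follows that $B$ differs from a constant on each side by an element of the weighted space. Subtracting the two constants determines $Q$. Uniqueness follows from the energy identity.

The values at $\zeta=0$ are evident. To find $\partial_{\zeta_i}J^\pm(0)$, differentiate the problem and equate this number to the difference of the mean fluxes at $\xi_1=\pm\infty$.
\end{proof}

Each of the other three sides $\Gamma$ of the square is treated in the same way in a perforated half-strip. There is only the sign $+$ and no $J$, and $[W]$ denotes the trace of $W$. We write $B^\pm_{\Gamma,\alpha}$ for the Taylor coefficients of the layers. Their weighted norms are at most $C^{|\alpha|}$.

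\subsection{Homogenized problem and problems for $\{v_k\}$}
A \emph{datum} is a triple $g=(F,G,H)$ of functions, where $G=(G_\Gamma)$ has one component for each side of the square. The equation $\LL_0v=g$ means
$$
\begin{gathered}
L_0v=F\ \text{ in }\Omega^\pm,\qquad v=0\ \text{ on }\Gamma^-,\\
[v]=[G_\Gamma]\ \text{ on each }\Gamma,\qquad [(\hat a\nabla v)_1]=[H]\ \text{ on }\ZZ .
\end{gathered}
$$
The homogenized problem is $\LL_0v_0=(f,0,0)$. For $k\ge1$ put $\LL_kv=(L_kv,Q_kv,J_kv)$. Here the symbols of $Q_k$ and $J_k$ in $\Omega^\pm$ are the parts of $\pm Q^\pm_\Gamma$ of degree $k$ and of $\pm J^\pm$ of degree $k+1$. A \emph{chain} with data $(g_k)$ is a sequence $\bv=(v_k)$ such that
\begin{equation}\label{chain}
\LL_0v_k=g_k-\sum_{l=1}^k\LL_lv_{k-l}.
\end{equation}
It has \emph{source $f$} if $g_k=\delta_{k0}(f,0,0)$. With a chain we associate
\begin{equation}\label{series}
\begin{gathered}
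\A_\e^{(n)}[\bv]=\sum_{k=0}^nU_k,\qquad U_k=\e^k\sum_{l+|\alpha|=k}\Theta_\alpha\partial^\alpha v_l,\\
\Theta_\alpha g=N_\alpha(\tfrac x\e)\,g+\sum_{\Gamma,\pm}\chi_\Gamma\,B^\pm_{\Gamma,\alpha}(\tfrac x\e)\,g^\pm|_\Gamma .
\end{gathered}
\end{equation}
Here $N_\alpha=N_\alpha^\pm$ in $\Omega^\pm$, and traces are evaluated at the projection of $x$ onto $\Gamma$. The cut-off functions $\chi_\Gamma$ have disjoint supports in $\overline{\Omega'}$, apart from the vertices. They equal $1$ where $\operatorname{dist}(x,\Gamma)\le cr$ and satisfy $|\nabla\chi_\Gamma|\le C/r$. In Sect.~\ref{S4} we have $r\equiv1$. In Sect.~\ref{S5}, $r$ is comparable to the distance to the vertices.

For an open set $D$, take the union of $D$ and the projections of the sets $D\cap\operatorname{supp}\chi_\Gamma$ onto $\Gamma$. Let $D^*$ be the part of its $C\e$-neighbourhood lying in $\Omega'$.

\begin{lemma}\label{two}
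Let $r\ge\rho\ge C\e$ on $D$. For $|\alpha|\ge1$,
\begin{equation}\label{Ta}
\|\Theta_\alpha g\|_D+\e\|\nabla\Theta_\alpha g\|_D\le C^{|\alpha|}\sum_{j=0}^2\e^j\|e^{-c\operatorname{dist}(\cdot,D)/\e}\nabla^jg\|_{D^*}.
\end{equation}
If $\bv$ has source $f$, then each $U_k$ has no jump and vanishes on the outer boundary. Moreover, for $n\ge2$ and $\phi\in H^1_0(D)$,
\begin{multline}\label{Tb}
|\RR(\A^{(n)}_\e[\bv],\phi)|\le C\e^n\|\nabla v_n\|_D\|\nabla\phi\|+C^n\e^{n-1}\big(\|\phi\|+\e\|\nabla\phi\|\big)\\
\times\sum_{k<n}\Big(\sum_{j=1}^{n+1-k}\big(\tfrac n\rho\big)^{n+1-k-j}\|\nabla^jv_k\|_{D^*}+\e\|\nabla^{n+2-k}v_k\|_{D^*}\Big).
\end{multline}
\end{lemma}
\begin{proof}
{\bf 1.} Rescale to period $1$, replacing $v_k$ by $\e^kv_k(\e\,\cdot)$. Localize to squares $P$ of side $2$. Multiplication by an $H^2$-function, or by an $H^1$-function of one variable, is bounded on $H^1(P)$. Therefore
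\begin{equation}\label{cell}
\begin{aligned}
\|N_\alpha g\|_{H^1(P)}&\le C^{|\alpha|}\|g\|_{H^2(P)},\\
\|B_{\Gamma,\alpha}\,g|_\Gamma\|_{H^1(P)}&\le C^{|\alpha|}e^{-\delta_0\operatorname{dist}(P,\Gamma)}\|g\|_{H^2(P')},
\end{aligned}
\end{equation}
where $P'$ is a neighbourhood of fixed size of the projection of $P$. Summation gives \eqref{Ta}. The jump or trace of $U_k$ on $\Gamma$ is $[v_k]+\sum_{l\ge1}[Q_lv_{k-l}]=0$.

{\bf 2.} Define the defect
$$
\mathcal D_s(v,\phi)=\int a\nabla\Big(\sum_{|\alpha|\le s}\Theta_\alpha\partial^\alpha v\Big)\cdot\nabla\phi+\sum_{l\le s-2}\int_{\{a>0\}}L_lv\,\phi+\sum_{l\le s-1}\int_\ZZ[J_lv]\,\phi ,
$$
where $J_0v=(\hat a\nabla v)_1$. By \eqref{chain}, $\RR=\sum_{k\le n}\mathcal D_{n-k}(v_k,\phi)$. The term $k=n$ is $\int a\nabla v_n\cdot\nabla\phi$. The other terms vanish outside $\Omega'$, by \eqref{L1}.

Differentiate the identities defining $N^\pm$ and $B^\pm$ at $\zeta=0$. This shows that, without the factors $\chi_\Gamma$, the defect $\mathcal D_s$ annihilates piecewise polynomials of degree at most $s$. At distance greater than $\ell_0+2$ from $\Gamma$, the same is true separately of the layer part and of the rest.

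In \eqref{cell} we may thus subtract such a polynomial from $v$, as in the Bramble--Hilbert lemma. Repeated use of Poincar\'e's inequality replaces $\|v\|_{H^{s+2}}$ by $C^s(\|\nabla^{s+1}v\|+\|\nabla^{s+2}v\|)$. This gives the two highest derivatives in \eqref{Tb}.

On squares where $\chi_\Gamma\not\equiv1$, we estimate the layer part directly by \eqref{cell}. It carries the extra factor $e^{-c\rho/\e}$, which is at most $(Cn\e/\rho)^i$ for $0\le i\le n$. This gives the remaining terms.
\end{proof}

We shall also use an energy inequality for tangential derivatives. Let $\LL_0v=(F,G,H)$, and let $\eta$ be Lipschitz with compact support. Suppose that this support meets the boundary and the interface only along segments parallel to a unit vector $e$. Then, for $j\ge1$,
\begin{multline}\label{Cac}
\|\eta\nabla\partial_e^jv\|\le C\big(\||\nabla\eta|\,\partial_e^j(v-G)\|+\|\eta\,\partial_e^{j-1}F\|\\
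+\|\eta\nabla\partial_e^jG\|+\|\eta\nabla\partial_e^{j-1}H\|\big).
\end{multline}
Here $G$ is any function with the prescribed traces and jumps on those segments. To prove \eqref{Cac}, test the differentiated problem with $\psi=\eta^2\partial_e^j(v-G)$, and move one derivative from $F$ to $\psi$. By Stokes' formula, $\int_\ZZ[\partial_e^jH]\psi$ is a sum of integrals of $\pm\det(\nabla\partial_e^{j-1}H,\nabla\psi)$ over the two sides. Young's inequality finishes the proof.

\section{Justification under one symmetry}\label{S4}

In this section we assume that
\begin{equation}\label{sym}
a(\xi_1,-\xi_2)=a(\xi_1,\xi_2).
\end{equation}
Layers are used only at $\ZZ$ and at $x_1=d$, with $\chi_\Gamma=\chi_\Gamma(x_1)$. On the horizontal sides we prescribe $v_k=0$.

By uniqueness, $L^\pm$, $Q^\pm$ and $J^\pm$ are even in $\zeta_2$, and $N_\alpha$, $B^\pm_{\Gamma,\alpha}$ have parity $(-1)^{\alpha_2}$ in $\xi_2$. So $\LL_k$ and $\Theta_\alpha\partial^\alpha$ preserve the class of functions on $\{x_1>-\varrho_0\}$ that are odd and $2d$-periodic in $x_2$. The use of parity to avoid corners is taken from \cite{Mel}.

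We solve \eqref{chain} with source $f$ successively by the Lax--Milgram lemma. The odd extensions of the solutions solve the extended problems, so they are piecewise smooth for $x_1>-\varrho_0$. The sums $\A_\e^{(m)}=\A_\e^{(m)}[\bv]$ vanish on $\partial\Omega$, and Lemma~\ref{two} applies to the extensions with $\rho=1$.

\begin{remark}
In the setting of \eqref{old} we have $B^-=0$, and the problems for $B_\alpha^+$ are those of \cite[\S3.2]{Mel}. By \cite[Proposition 3.2]{Mel}, the two-scale series built there vanishes at $x_1=d$ order by order. Uniqueness in Lemma~\ref{layer} then shows, by induction, that our layer terms at $x_1=d$ cancel in each order and that our conditions on that side hold. Thus \eqref{series} is the series of \cite[Theorem 4.1]{Mel}, up to the choice of the cut-off function.
\end{remark}

\begin{lemma}\label{coef}
For $k\le n$ and $j+k\le n+2$,
$$
\|v_k\|_{H^1}+\|\nabla^jv_k\|_{\Omega'}\le C^{n+1}\tn f_n,\qquad \|v_k\|_{H^1(\Omega^-)}\le C^{k+1}k!\,\|f\|_* .
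$$
\end{lemma}
\begin{proof}
Let $\kappa\in C_0^\infty(\Omega^+)$ be a cut-off of order $n$ that equals $1$ on $D_0$. Then $w_k=v_k-\kappa\Phi_{0,k}$ is a chain with data $(F_k,0,0)$, where $F_k=\delta_{k0}f^--\sum_l[L_l,\kappa]\Phi_{0,k-l}$. Put $\mu=K(n+1)$, with $K\ge1$ to be fixed. By Lemma~\ref{part},
$$
\|\partial^\alpha F_k\|_{\Omega^+}\le C^{n+1}\mu^{k+|\alpha|}\|f\|_*\qquad(k+|\alpha|\le n).
$$
Let $\varrho_1(x_1)$ be a Lipschitz cut-off that equals $1$ on $\Omega'$ and $0$ for $x_1<-3\varrho_0/4$. Set
$$
\{w\}_i=\|w\|_{H^1}+\max_{|\alpha|\le i}K^{-\alpha_1}\mu^{-|\alpha|}\|\varrho_1^{|\alpha|+1}\nabla^2\partial^\alpha w\| .
$$
We claim that
\begin{equation}\label{rec}
\{w_k\}_{n-k}\le C^{n+1}\mu^k\|f\|_*+\sum_{l=1}^k(C\mu)^l\{w_{k-l}\}_{n-k+l}.
\end{equation}
Let $(F,G,H)$ be the full right-hand side of the problem for $w_k$. For $|\alpha|\le n-k$, the quantity $K^{-\alpha_1}\mu^{-|\alpha|}\|\partial^\alpha(F,G,H)\|_{L^2\times H^2\times H^1}$, taken over $\Omega'$, is bounded by the right-hand side of \eqref{rec}. The energy estimate gives the same bound for $\|w_k\|_{H^1}$.

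For $\alpha=(0,i)$, use \eqref{Cac} with $j=i+1$ and $\eta=\varrho_1^{i+1}$, and recover $\partial_1^2\partial_2^iw_k$ from the equation. The term containing $|\nabla\eta|\,\partial_2^jw_k$ contributes $C\|w_k\|_{H^1}$ if $i=0$, and at most $CK^{-1}\{w_k\}_{n-k}$ if $i\ge1$.

For $\alpha_1\ge1$, the equation expresses $\nabla^2\partial^\alpha w_k$ through $\partial^\alpha F$ and $\nabla^2\partial_1^{\alpha_1-1}\partial_2^{\alpha_2+1}w_k$. The latter again contributes $CK^{-1}\{w_k\}_{n-k}$. In both cases this $C$ is independent of $K$. Fixing $K$ large, we obtain \eqref{rec}.

By induction, $\{w_k\}_{n-k}\le C^{n+1}\mu^k\|f\|_*$. Lemma~\ref{part} now gives the first assertion, and the choice $n=k$ gives the second.
\end{proof}

\begin{theorem}\label{ThA}
Assume \eqref{sym}. There are $C,\e_0>0$ such that, for all $m\ge1$, $\e\le\e_0$ and $f$,
\begin{equation}\label{mainA}
\|u_\e-\A_\e^{(m)}\|_{H^1(\Omega_\e)}\le(C\e)^m\big(m!\,\|f\|+\|f^+\|_{H^m}\big).
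\end{equation}
If $f\in H^m$, the right-hand side may be replaced by $(C\e)^m\|f\|_{H^m}$.
\end{theorem}
\begin{proof}
{\bf 1.} By \eqref{Ta} and Lemma~\ref{coef}, $\|U_k\|_{H^1}\le C^k(\e^{k-1}\tn f_{k-1}+\e^k\tn f_k)$ for $k\ge1$. Denote the left-hand side of \eqref{mainA} by $e_m(f)$. The triangle inequality gives
\begin{equation}\label{crude}
e_m(f)\le C^m\sum_{i\le m}\e^i\tn f_i .
\end{equation}
If $m\e\ge c$, this and \eqref{interp} prove \eqref{mainA}.

Next apply \eqref{energy} and \eqref{Tb} with $n=m+1$, use Lemma~\ref{coef} and \eqref{interp}, and remove $U_{m+1}$. We get
\begin{equation}\label{fine}
e_m(f)\le (C\e)^m\big(\tn f_m+\e\tn f_{m+1}\big).
\end{equation}

{\bf 2.} Let $m\e\le c$, and let $M_\e$ be a standard mollifier of radius $\e$. Put $f''=(I-M_\e)^mf^+$ and $f'=f-f''$. Their supports in $\Omega^+$ stay in a fixed compact subset of $D_0$, so the preceding estimates apply to them. On the Fourier side we see that
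$$
\e^i\tn{f''}_i\le(C\e)^m\tn f_m\quad(i\le m),\qquad \tn{f'}_m+\e\tn{f'}_{m+1}\le C^m\tn f_m .
$$
Apply \eqref{crude} to $f''$ and \eqref{fine} to $f'$. The last assertion follows from \eqref{interp}.
\end{proof}

We say that $f$ is \emph{of class $s$}, with constant $A$, if $\|f^-\|\le A$ and $\|f^+\|_{H^j}\le A^{j+1}j!^s$ for all $j$. For $s=1$ this forces $f^+=0$ and leaves $f^-\in L^2$ arbitrary. In statements about these classes, constants also depend on $s$ and $A$.

\begin{corollary}\label{CorA}
Assume \eqref{sym}, and let $f$ be of class $s\ge1$. For $m=\lfloor c\e^{-1/s}\rfloor$,
$$
\|u_\e-\A_\e^{(m)}\|_{H^1(\Omega_\e)}\le C\exp(-c\e^{-1/s}).
$$
\end{corollary}
Indeed, the right-hand side of \eqref{mainA} is at most $(Cm^s\e)^m\le e^{-m}$.

\begin{proposition}\label{sharp}
Assume \eqref{sym}. Let $0\le\psi\in C_0^\infty(\Omega^+)$ be nonzero and supported in $\Pi$. There are $k\in\mathbb Z^2\setminus\{0\}$, $t\in\mathbb R$ and $c>0$ such that, for $f=f_\e=\psi\cos(2\pi k\cdot x/\e+t)$ and all small $\e$,
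$$
\|u_\e-\A_\e^{(m)}\|_{H^1(\Omega_\e)}\ge c\qquad\text{for every }m\le c/\e .
$$
\end{proposition}
\begin{proof}
The indicator of $Y$ is not constant. So we can choose $k$ and $t$ such that the mean $c_0$ of $\cos(2\pi k\cdot\xi+t)$ over $Y$ is nonzero. Then $\|f_\e\|_*=\mathcal O(\e)$ and $\|a_\e(f_\e-c_0\psi)\|_{H^{-1}}=\mathcal O(\e)$.

Take a ball $B\Subset\Omega\setminus\overline{\Omega'}$. By \eqref{energy} and Theorem~\ref{ThA} for the source $c_0\psi$, the function $u_\e$ converges in $L^2(B)$ to the homogenized solution with that source. The limit is nonzero, by the strong maximum principle. On the other hand, Lemma~\ref{coef} gives
$$
\|\A_\e^{(m)}\|_B\le C\sum_{l\le m}(Cl\e)^l\|f_\e\|_*=\mathcal O(\e).\qedhere
$$
\end{proof}

For fixed $m$ we have $\limsup_{\e\to0}\e^m\|f_\e\|_{H^m}\le C^m$, and $\e^m\|f_\e\|_{H^{m'}}\to0$ if $m'<m$. So $H^m$ in \eqref{mainA} cannot be replaced by $H^{m'}$, and $C^m$ cannot be replaced by $o(1)^m$.

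If $\psi$ is of class $s>1$, Leibniz' rule gives
$$
\|f_\e\|_{H^j}\le C^{j+1}j!^s\sum_i\e^{-i}/i!^s\le C^{j+1}j!^s\exp(s\e^{-1/s}).
$$
The sources $\exp(-s\e^{-1/s})f_\e$ are thus of class $s$ with one constant $A$. Hence the exponent $1/s$ in Corollary~\ref{CorA} is optimal as a uniform rate on the class, over all truncations $m\le c/\e$.

\section{Cells without symmetry}\label{S5}

We now drop \eqref{sym} and use layers on all four sides.

\subsection{Weighted estimates near the vertices}
Let $O$ be a vertex of the square. Let $\KK$ be the cone that coincides with $\Omega$ near $O$. It is a quadrant, or a half-plane divided by the interface. We move the origin to $O$ and continue the microstructure periodically over $\KK$. Since $d/\e\in\mathbb N$, the stretched medium does not depend on $\e$. Section~\ref{S3} applies on $\KK$, in place of $\Omega$ and $\Omega'$, with any period $\e>0$.

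Let $(r,\theta)$ be the polar coordinates of $z$ on $\KK$. We take $z_0$ so large that the sets $\{r<8\}$ are small disjoint neighbourhoods of the vertices in $\Omega'\setminus D_0$. On $\Omega$, the letter $r$ denotes the minimum of $1$ and the four radii. We take $\chi_\Gamma$ to be a fixed function of the ratio between the distance to $\Gamma$ and the distance along $\Gamma$ to its nearer end. It is supported in a narrow wedge, and on $\KK$ it is homogeneous of degree zero.

Let $\phi_j(\theta)$, $j\ge1$, be the Dirichlet eigenfunctions of $-(\sigma\phi')'=\lambda_j^2\sigma\phi$, orthonormal in $L^2(\sigma\,d\theta)$. They are piecewise sinusoidal, so $|\phi_j|\le C$ and $|\phi_j'|\le C\lambda_j$. Put $\lambda_{-j}=-\lambda_j$ and $\phi_{-j}=\phi_j$. Let $\theta_O\in(0,\pi)$ be the angle of the square at $O$ in the coordinate $z$. Direct calculation gives
$$
\varphi(\lambda_j)=j\pi,\qquad \varphi(\lambda):=\lambda\theta_O+\psi(\lambda).
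$$
For a quadrant $\psi=0$. For a half-plane, $\psi$ is the continuous branch of $\arctan(\frac{\sigma^+}{\sigma^-}\tan\frac{\pi\lambda}2)$ with $\psi(0)=0$. Since $c\le\varphi'\le C$ and $\varphi(1/2)<\pi$, the exponents at a vertex are uniformly separated and $\lambda_1>1/2$.

From now on an index $j\neq0$ also records its vertex. Let $\Sigma$ be the set of all $\lambda_j$, and put $\dd(\gamma)=\min(1,\operatorname{dist}(\gamma,\Sigma))$.

\begin{lemma}\label{shift}
There is $\beta\in(0,1)$ such that $[\beta-1,\beta]\cap\Sigma=\emptyset$ and $\prod_{|q|\le n}\dd(\beta+q)^{-1}\le C^{n+1}$ for all $n\ge0$.
\end{lemma}
\begin{proof}
The first property holds for all $\beta$ near $1/2$. We have $\dd(\gamma)\ge c\prod_O|\sin\varphi(\gamma)|$ and $|\sin\varphi(\gamma+2q)|=|\sin(\varphi(\gamma)+2q\theta_O)|$. Apply Birkhoff's ergodic theorem to the integrable function $-\ln|\sin|$ and the rotations by $\pm2\theta_O$. The averages starting at $\varphi(\beta)$ and at $\varphi(\beta+1)$ are bounded for almost every $\beta$, because $\varphi$ is a diffeomorphism.
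\end{proof}

We fix such a $\beta$. No arithmetic condition on the angles is needed. Define integers $p_j$ by $\beta+p_j-1<\lambda_j<\beta+p_j$. Then $p_j$ is nonzero and has the sign of $j$, and each value is taken a bounded number of times.

Given $n\ge1$, put
$$
R=n^{3/2},\qquad \mu=Kn,
$$
where $K\ge10$ is a large constant. On $\KK$ we use the weights $\omega=\min(r^{-\gamma},r^{-\gamma'})$ with $\gamma\le\gamma'$. On $\Omega$ we use those with $\gamma=\gamma'<0$. We always have $|\gamma|,|\gamma'|\le10n$, and we put $\dd(\omega)=\min(\dd(\gamma),\dd(\gamma'))$. Let $\varrho=r$ on $\KK$ and $\varrho=r\varrho_1$ on $\Omega$. Define
\begin{gather*}
\|v\|_\omega^2=\int\omega^2\big(|\nabla v|^2+r^{-2}v^2\big),\qquad \langle v\rangle_{\omega,i}=\max_{j\le i}\mu^{-j}\|\omega\varrho^j\nabla^jv\|,\\
\|v\|_{\omega,i}=\|v\|_\omega+\max_{j\le i}\mu^{-j}\|\omega\varrho^j\nabla^{j+1}v\|,\\
|g|_{\omega,i}=\langle F\rangle_{r\omega,i-1}+\mu^{3/2}\sum_\Gamma\langle G_\Gamma\rangle_{\omega/r,i+1}+\mu^{1/2}\langle H\rangle_{\omega,i}.
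\end{gather*}
On $\Omega$, the norms of $G$ and $H$ are taken over $\Omega'$.

The three components of $\LL_l$ cost the factors $\mu^{l+1}$, $\mu^{l+1/2}$ and $\mu^{l+1/2}$. Since $L_1=0$, it follows that
\begin{equation}\label{Lk}
|\LL_lv|_{\omega,i}\le(C\mu^{3/2})^l\|v\|_{r^{-l}\omega,\,i+l}\qquad(l\ge1).
\end{equation}
On $\KK$, we lift the traces and jumps of a datum by $\tilde G=\sum_\Gamma\eta_\Gamma G_\Gamma$, where $\eta_\Gamma(\theta)$ cuts off at angular distance $1/\mu$ from $\Gamma$. Then
\begin{equation}\label{lift}
\|\omega\nabla\tilde G\|+\mu\|\omega\tilde G/r\|\le C\mu^{-1/2}|g|_{\omega,1}.
\end{equation}

\begin{lemma}\label{ell}
Consider the problem $\LL_0v=g$ on $\KK$ or on $\Omega$.

{\rm(i)} Every solution satisfies $\|v\|_{\omega,i}\le C(\|v\|_\omega+|g|_{\omega,i})$ for $1\le i\le n+1$.

{\rm(ii)} If $\dd(\omega)>0$, there is a solution with $\|v\|_\omega\le C\dd(\omega)^{-1}|g|_{\omega,1}$.

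{\rm(iii)} On $\KK$, the solutions with $g=0$ and $\|v\|_\omega<\infty$ are spanned by the functions $r^{\lambda_j}\phi_j$ with $\gamma<\lambda_j<\gamma'$.
\end{lemma}
\begin{proof}
{\bf 1.} For every unit vector $e$ of the $z$-plane and $j\ge1$, we have pointwise
\begin{equation}\label{alg}
|\nabla^{j+1}v|\le|\nabla\partial_e^jv|+Cj\,|\nabla^{j-1}\Delta_z v| .
\end{equation}
Indeed, $\binom{j+1}i\le(j+1)\binom{j-1}{i-1}$ for $1\le i\le j$. So the mixed derivatives in $|\nabla^{j+1}v|$ are bounded by the last term. The two pure derivatives are found by expanding $\partial_z\partial_e^jv$ and $\partial_{\bar z}\partial_e^jv$, where $\partial_e=e\partial_z+\bar e\partial_{\bar z}$.

Apply \eqref{Cac} with $\eta=\eta_0\omega\varrho^j$. Here $\eta_0$ runs over a partition of unity of bounded overlap, with $|\nabla\eta_0|\le C/r$, whose members each meet at most one side. Then $|\nabla\eta|\le Cn\omega\varrho^{j-1}$. By \eqref{alg}, the numbers $X_j=\mu^{-j}\|\omega\varrho^j\nabla^{j+1}v\|$ satisfy $X_j\le CK^{-1}X_{j-1}+C|g|_{\omega,i}$. Fixing $K$ large proves (i).

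{\bf 2.} Separation of variables gives (iii). For (ii), consider first the cone with $\gamma=\gamma'$. Take the Mellin transform of $v-\tilde G$ on $\operatorname{Re}\lambda=\gamma$, and write it as $\sum_{j\ge1}y_j\phi_j$. The problem becomes
$$
(\lambda_j^2-\lambda^2)y_j=(\hat F,\phi_j)+\hat H\phi_j|_\ZZ+\big(\lambda^2(\hat G,\phi_j)-(\hat G',\phi_j')\big)=:l_j .
$$
Up to constant factors, $\hat F,\hat H,\hat G$ are the transforms of $r^2F$, $r[H]$, $\tilde G$. Put $A_j=|\lambda_j-|\gamma|+i\operatorname{Im}\lambda|$. Then
$$
(\lambda_j^2+|\lambda|^2)|y_j|^2\le|l_j|^2A_j^{-2},\qquad \sum_jA_j^{-2}\le C\dd(\gamma)^{-2}.
$$
This controls the terms with $\hat F$ and $\hat H$.

For the term with $\hat G$, put $X=\|\hat G'\|+|\lambda|\|\hat G\|$. If $\lambda_j+|\operatorname{Im}\lambda|\ge2\mu$, then $A_j\ge c(\lambda_j+|\lambda|)$. Bessel's inequality for $\{\phi_j\}$ and $\{\phi_j'/\lambda_j\}$ bounds the sum over these $j$ by $CX^2$. For the other $j$, the term in $l_j$ is at most $C\mu^{1/2}X$, since the support of $\hat G$ has length $C/\mu$. Thus
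$$
\sum_j(\lambda_j^2+|\lambda|^2)|y_j|^2\le C\dd(\gamma)^{-2}\big(\|\hat F\|^2+|\hat H|^2+\mu X^2\big).
$$
Now (ii) follows from Parseval's identity, \eqref{lift}, and the trace inequality $\int_\ZZ r^{1-2\gamma}[H]^2dr\le C\mu\langle H\rangle^2_{\omega,1}$.

{\bf 3.} In the other cases, split $g$ by radial cut-offs that vary only where $1<|z|<1+1/\mu$. They are bounded in $|\cdot|_{\omega,1}$, and all weights are comparable to $1$ there. On $\KK$, solve for the inner part with the exponent $\gamma$ and for the outer part with $\gamma'$, and add the results.

On $\Omega$, solve for the inner parts in the cones, and cut the solutions off radially in $3/2<|z|<2$. The remaining datum lies where $\omega=1$. Its Lax--Milgram solution obeys the required bound, by Hardy's inequality and $\omega\le1$.
\end{proof}

We say that a chain $(v_k)_{k\le n}$ is \emph{bounded by $X$ in the weights $\omega_k$} if $\|v_k\|_{\omega_k,n+1-k}\le XR^k$.

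Suppose that $r^{-l}\omega_k\le\omega_{k-l}$ and $|g_k|_{\omega_k,n+1-k}\le XR^k$. Suppose also that $\|v_k\|_{\omega_k}$ exceeds the least norm of a solution of \eqref{chain} by at most $XR^k$. Then Lemma~\ref{ell}, \eqref{Lk} and induction give
\begin{equation}\label{ch}
\|v_k\|_{\omega_k,n+1-k}\le C^{k+1}XR^k\prod_{l=0}^k\dd(\omega_l)^{-1}.
\end{equation}
Multiplying a chain by a cut-off $\kappa$ of order $n$ changes its data to $\kappa g_k+\sum_l[\LL_l,\kappa]v_{k-l}$. Our cut-offs vary only where $r$ is comparable to $1$. If the chain is bounded by $X$, Leibniz' rule bounds the added data by $C^nXR^k$.

Finally, put
$$
\|u\|_{(\rho)}^2=\int_{\rho<r<4\rho}a_\e\big(|\nabla u|^2+\rho^{-2}u^2\big).
$$
Let $\bv$ be bounded by $X$ in the weights $r^k\omega$ on $\rho/2<r<8\rho$, and let $\tau=R\e/\rho\le c$. On that set $\|\nabla^jv_k\|\le C^nX\omega(\rho)^{-1}\rho\,(R/\rho)^{j+k}$. Lemma~\ref{two} therefore gives
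\begin{equation}\label{ann}
\begin{aligned}
\|U_k\|_{(\rho)}&\le C^nX\omega(\rho)^{-1}\tau^{(k-1)_+},\\
|\RR(\A_\e^{(n)}[\bv],\phi)|&\le C^nX\omega(\rho)^{-1}\tau^{n-1}\|\nabla\phi\| .
\end{aligned}
\end{equation}
The second bound holds when the data vanish on that set and $\phi\in H_0^1(\{\rho<r<4\rho\})$. A dyadic partition of unity and Hardy's inequality allow us to sum it over annuli. Here and below, fixed powers of $n$ are absorbed in $C^n$.

\subsection{Power-logarithmic solutions and outer terms}
Put $\varpi_p=\min(r^{1-\beta-p},r^{-\beta-p})$. A \emph{formal solution of order $p$} is a chain $\be$ on $\KK$ with zero data and $\|e_k\|_{\varpi_{p-k}}<\infty$.

For $j\ne0$, define a formal solution $\Phi_j$ of order $p_j$ as follows. Put $\Phi_{j,0}=r^{\lambda_j}\phi_j$. For $k\ge1$, let $\Phi_{j,k}$ be the solution of \eqref{chain} of least norm. By \eqref{ch} and Lemma~\ref{shift}, $\Phi_j$ is bounded by $C^n$ in the weights $\varpi_{p_j-k}$ whenever $n\ge|p_j|$.

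Each $\Phi_{j,k}$ is a finite sum of terms $r^\lambda(\ln r)^l\,g(\theta)$ with $\lambda\in\Sigma+\mathbb Z$. Indeed, by induction some polynomial in $r\partial_r$ with such roots maps it to a solution of $\LL_0v=0$, and Lemma~\ref{ell}(iii) applies.

For $k\ge1$, the function $\Phi_{j,k}$ is orthogonal to the kernel of $\LL_0$. Subtracting the modes one at a time, we write every formal solution of order $p$ uniquely as
\begin{equation}\label{rep}
e_k=\sum_{p-k\le p_i\le p}c_i\,\Phi_{i,\,k-p+p_i},\qquad |c_i|\le C\|e_{p-p_i}\|_{\varpi_{p_i}} .
\end{equation}
The bound holds because $\sum_{p_i=q}c_i\Phi_{i,0}$ is the orthogonal projection of $e_{p-q}$ onto the kernel, and the $\phi_i$ in this sum are orthonormal.

For $p_j\ge-n$, put $\Psi_j^{\e,n}=\A_\e^{(n+p_j)}[\Phi_j]$. Then \eqref{rep} gives
\begin{equation}\label{rep2}
\A_\e^{(n+p)}[\be]=\sum_{-n\le p_i\le p}\e^{p-p_i}c_i\Psi_i^{\e,n}.
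\end{equation}
Apply this, with period $\e/\rho$, to the formal solution $(\rho^k\Phi_{j,k}(\rho\,\cdot))_k$. For $|p_i|,|p_j|\le n$ we obtain
\begin{equation}\label{dil}
\begin{gathered}
\Psi_j^{\e,n}(\rho\,\cdot)=\sum_{-n\le p_i\le p_j}\e^{p_j-p_i}t_{ij}(\rho)\Psi_i^{\e/\rho,n},\\
|t_{ij}(\rho)|\le C^nR^{p_j-p_i}\max(\rho^{\beta+p_i-1},\rho^{\beta+p_i}).
\end{gathered}
\end{equation}
The functions $t_{ij}$ do not depend on $n$. They are finite combinations of $\rho^\lambda(\ln\rho)^l$ with $\lambda\in\Sigma+\mathbb Z$.

\begin{lemma}\label{split}
Let the data $g_k$, $k\le n$, be supported in $1\le r\le2$ and satisfy $|g_k|_{1,n+1-k}\le XR^k$. For $|q|\le2n$, there is a unique chain $\bv^q$ on $\KK$ with these data and finite norms in the weights $r^{k-\beta-q}$. It is bounded by $C^nX$. Each difference $\be^q=\bv^{q-1}-\bv^q$ is a formal solution of order $q$, bounded by $C^nX$ in the weights $\varpi_{q-k}$.
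\end{lemma}
\begin{proof}
Use Lemma~\ref{ell}, \eqref{ch} and Lemma~\ref{shift}. The weight $\varpi_{q-k}$ is the minimum of the weights of $v_k^{q-1}$ and $v_k^q$.
\end{proof}

We can now define the outer terms. By linearity we assume from here on that $\|f\|_*=1$. Put $p_0=0$, and take $\Phi_0$ from Lemma~\ref{part}. For $j<0$, let $D_j$ be the set $\{r<1\}$ at the vertex of $j$.

For $j\le0$, let $\mathbf V^j$ be the chain on $\Omega$ with source $\delta_{j0}f$ in which each $V^j_k$, in turn, minimizes
$$
\|V_k^j-\mathbf 1_{D_j}\Phi_{j,k}\|_{r^{k+1-\beta}} .
$$
The gradient is taken separately inside and outside $D_j$. These chains depend on neither $n$ nor $\e$.

To see that they exist and to bound them, let $n\ge|p_j|$. Take a cut-off $\kappa$ of order $n$ that equals $1$ on $D_j$ and is supported near it. Then $\mathbf W^j=\mathbf V^j-\kappa\Phi_j$ must be a chain whose data are bounded by $C^nR^k$. Also, $(\kappa-\mathbf 1_{D_j})\Phi_{j,k}$ has norm at most $C^nR^k$. So Lemma~\ref{ell} and \eqref{ch} apply, and
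\begin{equation}\label{W}
\mathbf W^j\ \text{ is bounded by }C^n\text{ in the weights }r^{k+1-\beta}.
\end{equation}

Cut $\mathbf W^j$ off in $1<|z|<2$ near a vertex. In the notation of Lemma~\ref{split}, the result is $\bv^{-1}$. Hence
\begin{equation}\label{outer}
\mathbf W^j=\be^0+\dots+\be^n+\bv^n\qquad\text{for }r<1 .
\end{equation}
Denote the coefficient $c_i$ of $\be^q$ in \eqref{rep} by $c^j_{i,l}$, where $l=q-p_i$.

These numbers do not depend on $n$ or on the cut-offs. Indeed, compare two decompositions, with $n$ the smaller order, whose coefficients agree for $l<k$. The difference of their $k$th components shows that $\sum_{p_i\le n-k}(c^j_{i,k}-\tilde c^j_{i,k})r^{\lambda_i}\phi_i$ has finite norm near $r=0$ in the weight $r^{k-\beta-n}$. So this sum vanishes. We may therefore choose $n$ to suit the indices, and obtain
\begin{equation}\label{cil}
|c^j_{i,l}|\le C^\nu\nu^{3l/2},\qquad \nu=|p_i|+|p_j|+l .
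\end{equation}

\subsection{Corner layers}
For a function $u$ vanishing on $\partial\KK$, put
\begin{gather*}
E(u,\rho)^2=\int_{r>\rho}a_\e|\nabla u|^2,\\
\NN(u,\rho)=\sup\Big\{\int a_\e\nabla u\cdot\nabla\phi\colon\ \phi\in C_0^\infty(\KK\cap\{r>\rho\}),\ \|\nabla\phi\|\le1\Big\}.
\end{gather*}
The next lemma says that, after a two-scale term is subtracted, a fixed fraction of the energy is lost across a ring of relative width $2/n$.

\begin{lemma}\label{step}
There are $c_0,\vartheta_0\in(0,1)$ with the following property. Let $n\ge4$, $R\e\le\vartheta\le\vartheta_0$ and $E=E(u,e^{-1/n})<\infty$. Then there is a chain $\bv$ on $\KK$ with zero data, bounded by $C^nE$ in the weights $r^{k-\beta}$ on $\{r>1/8\}$, such that $\Psi=\A^{(n)}_\e[\bv]$ satisfies
\begin{gather*}
E(u-\Psi,e^{1/n})\le(1-c_0)E+C\NN(u,1),\\
\NN(\Psi,\rho)\le\vartheta\rho^{-n/2}E\qquad(\rho\ge1).
\end{gather*}
The constants do not depend on $\vartheta$.
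\end{lemma}
\begin{proof}
{\bf 1.} Let $D=\{r>1\}$. Since $n\e$ is small, we may extend $u$ into the holes so that $\|\nabla u\|_D\le CE$. Write $u(1,\theta)=\sum_{j\ge1}u_j\phi_j$. The trace inequality gives $\sum\lambda_ju_j^2\le CE^2$. Put
$$
v_0=\sum_{0<\lambda_j\le n}u_j\,r^{-\lambda_j}\phi_j .
$$
Direct integration and Lemma~\ref{ell}(i) give $\|v_0\|_{\min(r^{2n},1),\,n+1}\le CE$.

Choose $\gamma_k\in(-2n-2k-1,-2n-2k)$ with $\dd(\gamma_k)\ge c$, and put $\omega_k=\min(r^{-\gamma_k},r^{k-\beta})$. Then $r^{-l}\omega_k\le\omega_{k-l}$. Continue $v_0$ to a chain with zero data by taking solutions of least norm. By \eqref{ch} and Lemma~\ref{shift},
\begin{equation}\label{vk}
\e^k\|v_k\|_{\omega_k,n+1-k}\le C(C\vartheta)^kE .
\end{equation}
Now \eqref{ann} gives $\NN(\Psi,\rho)\le C^n\vartheta^{n-1}\rho^{2-n}E$. For small $\vartheta_0$, this proves the second inequality of the lemma, for $\bv$ and for $t\bv$ with $0\le t\le1$.

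{\bf 2.} Let $\tilde G_k$ be the lifting \eqref{lift} for the problem solved by $v_k$. Write $\Psi=v_0+w'+w''$, where
$$
w'=\sum_{k\ge1}\e^k(v_k-\tilde G_k),\qquad w''=\sum_{k\ge1}\e^k\tilde G_k+\sum_{|\alpha|\ge1,\ k+|\alpha|\le n}\e^{k+|\alpha|}\Theta_\alpha\partial^\alpha v_k .
$$
On $D$, the functions $\Psi$, $v_0$ and $w'$ have no jumps and vanish on $\partial\KK$. Hence the same holds for $w''$.

For $k\ge1$ we have $\omega_k\ge1$ on $D$. In \eqref{Ta} we have $D^*\subset\{r>1/2\}$, and there $e^{-c\operatorname{dist}(\cdot,D)/\e}\le\min(r^{5n},1)$. So the last sum in $w''$, and $\e$ times its gradient, have $L^2(D)$-norms at most
$$
C\e E\sum_{k\ge0}\sum_{s\ge1}(C\vartheta)^k(C\e\mu)^{s-1}\le C\e E .
$$
Together with \eqref{lift}, \eqref{Lk} and \eqref{vk}, this gives
$$
\|\nabla w'\|_D\le C\vartheta E,\qquad \|\nabla w''\|_D+n\|w''\|_{\{1<r<2\}}\le CE .
$$
The trace of $u-v_0$ at $r=1$ contains only modes with $\lambda_j>n$, so its $L^2$-norm is at most $Cn^{-1/2}E$. Therefore $y=u-v_0-w''$ satisfies
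$$
\|\nabla y\|_D+n\|y\|_{\{1<r<e^{1/n}\}}\le CE .
$$

{\bf 3.} Let $\eta(r)$ fall linearly from $1$ to $0$ on $[1,e^{1/n}]$. Let $\hat E^2$ be the energy of $u$ in $e^{-1/n}<r<e^{1/n}$. On $D$ we have $u-\Psi=(1-\eta)y+\eta y-w'$. The first summand is a limit of test functions for $\NN(u,1)$, and the second is supported in the ring. Both have gradients of norm at most $CE$. Hence
$$
\Big|\int_Da_\e\nabla u\cdot\nabla(u-\Psi)\Big|\le CE\big(\NN(u,1)+\hat E+\vartheta E\big).
$$

Suppose that $\NN(u,1)+\hat E\le c_1E$, where $c_1$ is a small constant and $\vartheta_0\le c_1$. Then $\int_Da_\e\nabla u\cdot\nabla\Psi\ge E^2/2$. Also $E(\Psi,1)^2\le C_1E^2$, with $C_1\ge1$. For $t=1/(2C_1)$ we get $E(u-t\Psi,1)^2\le(1-t/2)E^2$, and we take the chain $t\bv$.

Otherwise $\hat E\ge c_1E/2$ or $\NN(u,1)\ge c_1E/2$. In either case the zero chain has the required properties.
\end{proof}

\begin{proposition}\label{corner}
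For each $j>0$ there are a solution $S_j$ of the homogeneous problem \eqref{P} in the perforated cone of period $1$ and numbers $\mathsf S_{ij}$, $i<0$, with the following properties. If $n\ge\max(p_j,|p_i|,2)$ and $\rho\ge CR$, then
\begin{gather}
|\mathsf S_{ij}|\le C^nR^{p_j-p_i},\label{Sij}\\
\Big\|S_j-\Psi_j^{1,n}-\sum_{-n\le p_l<0}\mathsf S_{lj}\Psi_l^{1,n}\Big\|_{(\rho)}\le C^nR^{p_j}(R/\rho)^{n-2}.\label{Sexp}
\end{gather}
\end{proposition}
\begin{proof}
{\bf 1.} Let $M=\Lambda n$ and $\rho_0=M^{3/2}/\vartheta$. The small constant $\vartheta$ and the large integer $\Lambda$ are fixed below. Let $\eta(r)$ rise from $0$ to $1$ on $[\rho_0/4,\rho_0/2]$. Put $S_j=\eta\Psi_j^{1,M}+w$, where $w$ is the finite-energy solution that removes the residual. By \eqref{ann}, with $E_*=C^M\rho_0^{p_j+1}$,
$$
E(w,0)\le E_*,\qquad \NN(w,\rho)\le E_*(\rho_0/\rho)^{M/2}\quad(\rho\ge\rho_0).
$$
By \eqref{ann} again, changing $M$ or $\eta$ changes $\eta\Psi_j^{1,M}$ by a function of finite energy. So $S_j$ does not depend on these choices.

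{\bf 2.} Let $\rho_k=\rho_0e^{2k/M}$ and $w_0=w$. Apply Lemma~\ref{step}, with $M$ in place of $n$, to $w_k$ after rescaling the radius $\rho_ke^{1/M}$ to $1$. Denote the resulting function, in the original variables, by $\Psi_{(k)}$. Put $w_{k+1}=w_k-\Psi_{(k)}$. The numbers $E_k=E(w_k,\rho_k)$ satisfy
$$
E_{k+1}\le(1-c_0)E_k+CE_*e^{-k}+C\vartheta\sum_{l<k}e^{l-k}E_l .
$$
Fix $\vartheta$ small. Induction gives $E_k\le CE_*e^{-c_0k/2}=CE_*(\rho_0/\rho_k)^{c_0M/4}$. Now fix $\Lambda\ge8/c_0$. Then
\begin{equation}\label{decay}
E_k\le CE_*(\rho_0/\rho_k)^{n+2},\qquad E_*\le C^nR^{p_j}.
\end{equation}

{\bf 3.} Consider the chain that defines $\Psi_{(k)}$, in its rescaled variables. Multiply it by a cut-off of order $M$ that vanishes for $r<1$ and equals $1$ for $r>2$. In the notation of Lemma~\ref{split}, the product is
$$
\bv^0=\bv^{-n-1}-\sum_{q=-n}^0\be^q .
$$
Drop $\bv^{-n-1}$, and replace each $\A^{(M)}[\be^q]$ by $\A^{(n+q)}[\be^q]$. The error is controlled by \eqref{ann}. Use \eqref{rep2}, and return to period $1$ by \eqref{dil}. We obtain numbers $s_{ik}$ such that, for $\rho\ge8\rho_k$,
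$$
\Big\|\Psi_{(k)}-\sum_{-n\le p_i<0}s_{ik}\Psi_i^{1,n}\Big\|_{(\rho)}\le C^nE_k\Big(\frac{\rho_k}\rho\Big)^{n-1},\qquad |s_{ik}|\le C^nE_k\rho_k^{1-p_i}.
$$
By \eqref{decay}, the sums $\mathsf S^{(n)}_{ij}=\sum_ks_{ik}$ converge and satisfy \eqref{Sij}.

Given $\rho\ge8\rho_0$, take the largest $\nu$ with $8\rho_\nu\le\rho$. Then $w=w_\nu+\sum_{k<\nu}\Psi_{(k)}$. Poincar\'e's inequality gives $\|w_\nu\|_{(\rho)}\le CE_\nu$. The tails $\sum_{k\ge\nu}s_{ik}\Psi_i^{1,n}$ are estimated by \eqref{decay} and $\|\Psi_i^{1,n}\|_{(\rho)}\le C^n\rho^{p_i+1}$. The difference $\Psi_j^{1,M}-\Psi_j^{1,n}$ is estimated by \eqref{ann}. Adding these bounds proves \eqref{Sexp}, with the coefficients $\mathsf S^{(n)}_{ij}$ and the exponent $n-1$.

{\bf 4.} If $n'>n$, then $\sum_{-n\le p_i<0}(\mathsf S^{(n)}_{ij}-\mathsf S^{(n')}_{ij})\Psi_i^{1,n}$ has norm $\mathcal O(\rho^{1-n})$ as $\rho\to\infty$. Suppose that $\lambda_l$ is the largest exponent with a nonzero coefficient in this sum. By \eqref{Ta}, the root mean square of $\Psi_i^{1,n}-r^{\lambda_i}\phi_i$ over the annulus is $\mathcal O(\rho^{\beta+p_i-1})$. This is $o(\rho^{\lambda_l})$ when $p_i\le p_l$. So the norm of the sum is at least a positive multiple of $\rho^{\lambda_l}$, and $\lambda_l\le1-n$.

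Thus $\mathsf S_{ij}^{(n)}$ does not depend on $n$ once $n\ge|p_i|+2$. Call this value $\mathsf S_{ij}$; it satisfies \eqref{Sij}. Replacing the coefficients with $|p_i|\ge n-1$ by these values costs at most the right-hand side of \eqref{Sexp}.
\end{proof}

\subsection{Construction of approximation}
Let $m\ge1$, $n=2m+2$ and $\delta=R\e\le c$. Consider the indices with $1\le|p_i|\le n$. Subscripts $\pm$ denote the parts of vectors and matrices with $\pm i>0$. Put
$$
\mathsf T_{ij}=\e^{p_j-p_i}t_{ij}(\e),\qquad \mathsf P_{ij}=\sum_{0\le l\le n,\ 0\le p_i+l\le n}\e^lc^j_{i,l}\quad(j\le0).
$$
The matrices $\mathsf T$ and $\mathsf S$ couple only indices belonging to the same vertex. Moreover, $\mathsf T_{ij}=0$ for $p_i>p_j$, and $\mathsf T^{-1}=(t_{ij}(1/\e))$. We seek the outer and corner approximations in the form
$$
U^{out}=\sum_{j\le0}\mathsf b_j\,\A_\e^{(n)}[\mathbf V^j],\quad \mathsf b_0=1,\qquad U^{O}=\sum_{j>0\text{ at }O}\mathsf a_j\,S_j\Big(\frac{x-O}\e\Big).
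$$

By \eqref{outer}, the coefficients of $U^{out}$ with respect to the $\Psi_i^{\e,n}$ are $\mathsf c_+=(\mathsf{Pb})_+$ and $\mathsf c_-=\mathsf b_-+(\mathsf{Pb})_-$. By \eqref{dil} and \eqref{Sexp}, the matching conditions are
\begin{equation}\label{match}
(\mathsf{Tc})_+=\mathsf a,\qquad(\mathsf{Tc})_-=\mathsf{Sa}.
\end{equation}
They are equivalent to $\mathsf a=\mathsf T_{++}\mathsf c_+$ and $\mathsf b_-=\mathsf{Kb}$, where
$$
\mathsf{Kb}=\mathsf M(\mathsf{Pb})_+-(\mathsf{Pb})_-,\qquad \mathsf M=(\mathsf T^{-1})_{--}(\mathsf{ST}_{++}-\mathsf T_{-+}).
$$

For $i<0<j$, apply \eqref{dil} and \eqref{Sij} with $\nu=p_j-p_i$ in place of $n$. This gives $|\mathsf M_{ij}|\le C^\nu\nu^{3\nu/2}\e^{\nu-1}\le C^\nu\delta^{\nu-1}$. By \eqref{cil}, $|\mathsf P_{ij}|\le C^{|p_i|+|p_j|}\delta^{(-p_i)_+}$. Therefore
$$
|\mathsf K_{ij}|\le C_1^{|p_j|}(C_1\delta)^{|p_i|}\qquad(i<0,\ j\le0).
$$
In the norm $\sum_jC_1^{|p_j|}|\mathsf b_j|$, the operator $\mathsf K$ has norm at most $C\delta\le1/2$. So \eqref{match} has a unique solution, given by the Neumann series, and
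\begin{equation}\label{ab}
|\mathsf b_j|\le(C\delta)^{|p_j|},\qquad |\mathsf a_j|R^{p_j}\le C^n .
\end{equation}
The second bound follows from $|\mathsf c_i|\le C^n$ and $R^{p_j}|\mathsf T_{ji}|\le C^n\delta^{p_i-1}$.

Let $\rho_*=\delta^{1/2}$, and let $\eta_O$ fall linearly from $1$ to $0$ as $r$ runs over $[\rho_*,2\rho_*]$ near $O$. We define
\begin{equation}\label{approx}
\mathcal U_\e^{(m)}=\Big(1-\sum_O\eta_O\Big)U^{out}+\sum_O\eta_OU^O .
\end{equation}

\begin{remark}
Formula \eqref{approx} is a complete asymptotic expansion. The profiles $N_\alpha$, $B^\pm_{\Gamma,\alpha}$, $V_k^j$ and $S_j$ depend on neither $\e$ nor $m$. Each term of the Neumann series for $\mathsf a_j$ and $\mathsf b_j$ is a finite combination of $\e^\lambda(\ln\e)^l$, where $\lambda$ lies in the additive group generated by $1$ and $\Sigma$. By the bounds for $\mathsf M$, $\mathsf P$ and $\mathsf T$, increasing $n$ changes $\mathsf a_j$ and $\mathsf b_j$ only by $\mathcal O(\e^n)$. For fixed $m$, the profiles in \eqref{approx} have norms of polynomial growth in $1/\e$. So finitely many power-logarithmic terms already give the accuracy $\mathcal O(\e^m)$.
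\end{remark}

\subsection{Justification and the main result}

\begin{theorem}\label{ThB}
Let $Y$ and $a$ be as in Sect.~\ref{S2}, with no symmetry assumed. There are $c,C>0$ such that, for all $f$, all $m\ge1$ and all $\e\le cm^{-3/2}$,
\begin{equation}\label{mainB}
\|u_\e-\mathcal U_\e^{(m)}\|_{H^1(\Omega_\e)}\le(Cm^{3/2}\e)^m\|f\|_*+(C\e)^{2m+1}\|f^+\|_{H^{2m+2}} .
\end{equation}
\end{theorem}
\begin{proof}
Recall that $\|f\|_*=1$ and $\rho_*^{n-2}=\delta^m$.

{\bf 1.} We first estimate the residual of $U^{out}$ in $\{r>\rho_*\}$. Write $\mathbf V^j=\kappa\Phi_j+\mathbf W^j$. By \eqref{ab}, \eqref{W} and \eqref{ann}, on an annulus with $\rho_*/2\le\rho\le1/8$ the residual is at most $C^n\rho^{-1}(\delta/\rho)^{n-1}$. The dyadic sum of these bounds is at most $C^n\rho_*^{n-2}$.

In the rest of $\Omega$ we use \eqref{Tb}, and estimate $\kappa\Phi_0$ by Lemma~\ref{part} and \eqref{interp}. The residual there is at most $C^n\delta^{n-1}+C^n\e^{n-1}\|f^+\|_{H^n}$. The functions $U^O$ have no residual.

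{\bf 2.} We compare the two approximations in the norm $\|\cdot\|_{(\rho_*)}$ at a vertex $O$. In \eqref{ann} we now have $\tau=\rho_*$. By \eqref{outer} and \eqref{rep}, $U^{out}$ consists of terms of three kinds.
\begin{itemize}
\item The terms $\mathsf b_j\A_\e^{(n)}[\bv^n]$ have norm at most $C^n\rho_*^n$.
\item In $\mathsf b_j\A_\e^{(n)}[\Phi_j]$, $j<0$, we replace the partial sum by $\Psi_j^{\e,n}$. This costs at most $C^n\delta^{|p_j|}\rho_*^{-|p_j|-1}\rho_*^{n-|p_j|}=C^n\rho_*^{n-1}$.
\item In $\mathsf b_j\e^lc^j_{i,l}\A_\e^{(n-l)}[\Phi_i]$, we replace the partial sum by $\Psi_i^{\e,n}$. Since $p_i+l\ge0$, this costs at most $C^n\delta^l\rho_*^{p_i-1}\rho_*^{n-l}\le C^n\rho_*^{n-1}$.
\end{itemize}
So $U^{out}$ is within $C^n\rho_*^{n-1}$ of $\sum_i\mathsf c_i\Psi_i^{\e,n}$. By \eqref{dil} and \eqref{match}, in the variable $(x-O)/\e$ this sum equals
$$
\sum_{j>0}\mathsf a_j\Big(\Psi_j^{1,n}+\sum_{i<0}\mathsf S_{ij}\Psi_i^{1,n}\Big).
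$$
Now \eqref{Sexp} at the radius $\rho_*/\e=R/\rho_*$, together with \eqref{ab}, gives
$$
\|U^O-U^{out}\|_{(\rho_*)}\le C^n\rho_*^{n-2}.
$$

{\bf 3.} Put $w_O=U^O-U^{out}$. For $\phi\in H_0^1(\Omega)$,
$$
\RR(\mathcal U_\e^{(m)},\phi)=\RR\Big(U^{out},\big(1-\sum_O\eta_O\big)\phi\Big)+\sum_O\int a_\e\nabla\eta_O\cdot(w_O\nabla\phi-\phi\nabla w_O).
$$
Steps 1 and 2, Hardy's inequality $\|\phi/r\|\le C\|\nabla\phi\|$ and \eqref{energy} prove \eqref{mainB}.
\end{proof}

\begin{corollary}\label{CorB}
Let $f$ be of class $s\ge1$, and put $s_*=\max(s,3/2)$. For $m=\lfloor c\e^{-1/s_*}\rfloor$ and small $\e$,
$$
\|u_\e-\mathcal U_\e^{(m)}\|_{H^1(\Omega_\e)}\le C\exp(-c\e^{-1/s_*}).
$$
Suppose that $s\ge3/2$ and that $\Pi\cap\Omega^+$ has interior points. Then the exponent $1/s_*$ is optimal as a uniform rate on the class, over all $m$ admitted in Theorem~\ref{ThB}.
\end{corollary}
\begin{proof}
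The right-hand side of \eqref{mainB} is at most $(Cm^{3/2}\e)^m+(Cm^s\e)^{2m+1}$, which gives the estimate.

Let $B$ be the ball from the proof of Proposition~\ref{sharp}. Apply \eqref{W} with $\nu=|p_j|+k+1$ in place of $n$. This gives $\|V_k^j\|_B\le C^\nu\nu^{3k/2}$. By \eqref{ab}, $\|\mathcal U_\e^{(m)}\|_B\le C\|f\|_*$ for all admitted $m$. The proof of Proposition~\ref{sharp} and the discussion after it now apply unchanged.
\end{proof}

\section{Closing remarks}

{\bf 1.} Suppose that the source lies in the non-perforated part. Then it need only belong to $L^2$. The accuracy is $\exp(-c/\e)$ under \eqref{sym}, and $\exp(-c\e^{-2/3})$ in general. The even oscillating interface of \cite[Sect.~5]{Mel} satisfies \eqref{sym}. So the estimate of order $\e^{1/2}$ proved there is replaced by a complete expansion with the sharp bound \eqref{mainA}.

\smallskip
{\bf 2.} One case is not settled. For cells without symmetry and $1\le s<3/2$, I have neither proved the rate $\exp(-c\e^{-1/s})$ nor shown that $\exp(-c\e^{-2/3})$ is best possible. The number $3/2$ enters through \eqref{Lk}. Inverting $\LL_0$ in a weight of exponent about $n$ loses a factor $n$ on the first dispersive term $\e^2L_2$, and a factor $n^{1/2}$ on the boundary terms of order $\e$.

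\end{document}
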